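\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\saw}{\operatorname{saw}}

\begin{document}

\title{Values of Lambert series and their derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given finitely many Lambert series with periodic coefficients and finitely many of
their derivatives, we prove that every rational linear relation among their values
at $q=1/b$ comes from an identity of $q$-series, apart from finitely many integers $b$.
In particular, if $\tau$ is the divisor function, then $\sum n^k\tau(n)b^{-n}$ is
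irrational for each $k$ and all large $b$.
\end{abstract}

\subjclass[2020]{Primary 11J72; Secondary 11N37, 11P81.}
\keywords{Lambert series, linear independence, divisor function, smooth numbers}

\maketitle

\section{Introduction}

In 1948, P. Erd\H{o}s \cite{E} proved that Lambert's series
$$F(q):=\sum_{n\geq1}\frac{q^n}{1-q^n}=\sum_{n\geq1}\tau(n)q^n$$
has an irrational value at $q=1/b$ for every integer $b\geq2$. Here $\tau(n)$ counts
the divisors of $n$. We shall work with all the series
\begin{equation}\label{basic}
\sum_{n\geq1}\frac{q^{an}}{1-q^{cn+s}},
\end{equation}
where $a,c,s$ are integers and $a$, $c$, $c+s$ are positive. Let $\mathcal W$ be the
vector space over $\Q(q)$ spanned by $1$, the series \eqref{basic}, and their
derivatives of every order. It contains $\sum a_nq^n/(1\pm q^n)$ for every periodic
rational sequence $a_n$.

Lambert series satisfy many identities. Amdeberhan, Andrews and Ballantine \cite{AAB}
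relate them to double Lambert series and to sums of Rogers-Ramanujan type, and the
parity conjecture discussed in their paper has since been settled in \cite{CT,Fang}.
It is natural to wonder whether the \emph{values} of such series satisfy relations that
no identity explains. Our main result (Theorem \ref{lift}) answers this for linear
relations in $\mathcal W$:

\smallskip
\emph{If $1,F_1,\dots,F_m\in\mathcal W$ are linearly independent over $\Q(q)$, then
$1,F_1(1/b),\dots,F_m(1/b)$ are linearly independent over $\Q$ for all but finitely
many integers $b$.}
\smallskip

\noindent
The bound on $b$ is explicit. For example, the numbers
\begin{equation}\label{example}
1,\quad \sum_{n\geq1}\frac{\tau(n)}{b^n},\quad \sum_{n\geq1}\frac{n\tau(n)}{b^n},
\quad\dots,\quad \sum_{n\geq1}\frac{n^k\tau(n)}{b^n}
\end{equation}
are linearly independent over $\Q$ once $\log|b|\geq1500(k+1)^2$. The statement has the
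same shape as the classical theorem on values of $G$-functions \cite{CC}, but no
differential equation is involved.

Three methods have previously been applied to such values. The congruence method of
Chowla and Erd\H{o}s was carried to negative bases by Vandehey \cite{V}, to periodic
coefficients by Luca and Tachiya \cite{LT}, and further by Duverney and Tachiya
\cite{DT}. It is designed for coefficients of size $n^{o(1)}$, a condition that a single
differentiation destroys. (Chen and Ruzsa \cite{CR} do treat the sum of $n2^{-n}$ over
squarefree $n$.) Pad\'e approximation handles a few series of low weight at a time
\cite{B,PV,T}, and it shows that infinitely many of the odd $q$-zeta values are
irrational, without saying which \cite{KRZ}. Nesterenko's theorem \cite{N} applies to
quasimodular series, and $F$ is not one of them. We have found no published proof, in
any base, that $\sum n^k\tau(n)b^{-n}$ is irrational for some $k\geq1$.

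Like Erd\H{o}s, we start from the fact that the tails $\sum_hf(N+h)b^{-h}$ of a rational
sum have bounded denominators. When $f$ grows polynomially, the number of significant
terms in a tail is of order $\log N$, and we cannot prescribe that many by congruences.
We make them cancel instead, using the tails at many multiplicatively related values of
$N$. Cancellation between dilated tails was used by Tao and Ter\"av\"ainen \cite{TT} to
prove that $\sum_p1/(2^p-1)$ is irrational. Here the dilations run over an almost
invariant set of smooth numbers, a quantitative multiplicative F{\o}lner set, and the
weights come from the pigeonhole principle. Polynomial growth is controlled by letting
$N$ vary only along very short progressions.

Section 2 lists the standard estimates that we need. In Section 3, we show that divisor
sums along different linear forms are linearly independent, even on a very short range.
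Section 4 contains the irrationality proof, and Section 5 derives the main result and
applies it to series from \cite{AAB}. Small bases, and the series
$\sum\sigma_k(n)b^{-n}$ with $k\geq2$ even, are not covered by our argument. We explain
the obstacles at the end of Section 5.

\section{Background and notation}

We fix integers $k\geq0$ and $L\geq1$. Until Section 4, implied constants depend at most
on $k$, $L$ and $\varepsilon$. Put $G=(\Z/L\Z)^\times$, and let $G_0\subseteq G$ contain
exactly one element of each set $\{c,c^{-1}\}$. The letter $\chi$ stands for a Dirichlet
character modulo $L$, and $\chi_0$ is the principal one. We write
$$g_\chi(n):=\sum_{d\mid n}\chi(d),\qquad
\tau_c(n):=\#\{d\mid n:\ d\equiv c \pmod L\}\quad(c\in G).$$
If $n\equiv1\pmod L$, then $\tau_c(n)=\tau_{c^{-1}}(n)$, and so
\begin{equation}\label{tauc}
\tau_c(n)=\frac1{|G|}\sum_\chi \bigl(\operatorname{Re}\chi(c)\bigr)\,g_\chi(n).
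\end{equation}

Let $\saw(y)=y-\lfloor y\rfloor-\frac12$. The inequalities of Koksma and of
Erd\H{o}s-Tur\'an \cite[Chapter 2]{KN} give, for real $y_1,\dots,y_m$ and $J\geq1$,
\begin{equation}\label{ET}
\sum_{i\leq m}\saw(y_i)\ll\frac mJ+\sum_{j\leq J}\frac1j
\Bigl|\sum_{i\leq m}\exp(2\pi\mathrm{i}jy_i)\Bigr|.
\end{equation}
Suppose that $L\mid s$ and that $I$ is an interval, and let $\bar d$ be the inverse of
$d$ modulo $s$. Completing the sum and applying Weil's bound for Kloosterman sums
\cite[Corollary 11.12]{IK} gives, for all integers $a$ and $c$,
\begin{equation}\label{Weil}
\sum_{\substack{d\in I,\ (d,s)=1\\ d\equiv a\ (\mathrm{mod}\ L)}}
\exp\Bigl(\frac{2\pi\mathrm{i}c\bar d}{s}\Bigr)
\ll\Bigl(1+\frac{|I|}s\Bigr)s^{1/2+\varepsilon}(c,s)^{1/2}.
\end{equation}
By Shiu's theorem \cite{Sh}, if $z\geq2$, $(a,r)=1$ and $r\leq z^{1/2}$, then
\begin{equation}\label{Shiu}
\sum_{\substack{n\leq3z\\ n\equiv a\ (\mathrm{mod}\ r)}}\tau(n)^2\ll\frac zr\log^4z.
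\end{equation}

Throughout, $H$ is a large integer, and
$$\Lambda:=\operatorname{lcm}(1,\dots,H),\qquad K:=\lceil\exp(6\sqrt H)\rceil,\qquad
Y:=\lceil\exp(301H)\rceil.$$
Let $Q$ be a multiple of $\Lambda$ with no prime factor above $H$. For $y\geq1$, partial
summation gives
\begin{equation}\label{harmonic}
\sum_{\substack{d<y\\(d,Q)=1}}\frac{\chi(d)}d=
\begin{cases}
\lambda_\chi+O(Q/y),&\text{for $\chi\neq\chi_0$,}\\
\delta\log y+\kappa+O(Q/y),&\text{for $\chi=\chi_0$.}
\end{cases}
\end{equation}
With $\gamma$ denoting Euler's constant, the constants here are
$$\lambda_\chi=\prod_{p\leq H}\Bigl(1-\frac{\chi(p)}p\Bigr)\sum_{d\geq1}\frac{\chi(d)}d,
\quad\delta=\prod_{p\leq H}\Bigl(1-\frac1p\Bigr),\quad
\kappa=\delta\Bigl(\gamma+\sum_{p\leq H}\frac{\log p}{p-1}\Bigr).$$
Thus $\kappa>0$. The theorems of Mertens and Dirichlet show that $\delta\gg1/\log H$ and
$|\lambda_\chi|\gg1/\log H$.

\section{Divisor sums in short progressions}

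Let $\mathcal T$ be a nonempty set of positive integers not exceeding $K$. We say that a
positive integer $Q$ is \emph{adapted} to $\mathcal T$ if $Q\leq\exp(5H)$, no prime
factor of $Q$ exceeds $H$, and $t\Lambda\mid Q$ for every $t\in\mathcal T$. For such $Q$
we consider the linear forms
$$n_t(x):=1+\frac Qt\,x\qquad(t\in\mathcal T).$$
Their values at integers are all congruent to $1$ modulo $\Lambda$.

\begin{theorem}\label{indep}
Let $H$ be sufficiently large, and let $Q$ be adapted to $\mathcal T$. There are an
integer $x_0\in(Y,3Y/2]$ and a set $\mathcal U$ of integers in $[0,(k+1)K^{11}]$ with the
following properties.

\textup{(i)} We have $\tau(n_t(x_0+u))\leq K^8$ for all $t\in\mathcal T$ and
$u\in\mathcal U$.

\textup{(ii)} Let $R_{t,c}$ be any real polynomials of degree at most $k$, and put
$$S(u):=\sum_{t\in\mathcal T}\sum_{c\in G_0}R_{t,c}(u)\,\tau_c(n_t(x_0+u)).$$
Then every coefficient of every $R_{t,1}$ is $\ll(\log H)\max_{u\in\mathcal U}|S(u)|$.
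\end{theorem}

The proof needs a variance estimate, which we obtain by the classical Kloosterman sum
treatment of the additive divisor problem going back to Estermann \cite{Es}. Define
$$\mu_r(\chi;n):=\sum_{\substack{d^2<n\\(d,r)=1}}
\frac{\chi(d)+\chi(n)\overline{\chi}(d)}d.$$
This depends on $r$ only through its set of prime factors.

\begin{lemma}\label{variance}
Let $z\geq2$, $L\mid r$ and $(a,r)=1$. Suppose that $r\leq z^{1/50}$ and that
$V\leq z^{1/1000}$ is a positive integer. Then
$$\sum_{\substack{z<n\leq2z\\ n\equiv a\ (\mathrm{mod}\ r)}}
\Bigl|\frac1V\sum_{v=0}^{V-1}g_\chi(n+rv)-\mu_r(\chi;n)\Bigr|^2\ll\frac{z\log^4z}{rV}.$$
\end{lemma}

\begin{proof}
In this proof $n$ is restricted as in the statement, while $d$ and $d'$ are prime to $r$
and less than $\sqrt{2z}$. Put $\psi=\chi+\chi(a)\overline\chi$ and
$$\Delta_v(n):=\sum_{d^2<n}\psi(d)\Bigl(1_{d\mid n+rv}-\frac1d\Bigr).$$
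If $[n,n+rV]$ contains no square, pairing each divisor with its complement gives
$g_\chi(n+rv)-\mu_r(\chi;n)=\Delta_v(n)$. For the other $O(V\sqrt z)$ values of $n$, this
holds with an error $O(1)$, which is admissible. So it is enough to bound
$V^{-2}\sum_{v,v'}C(v,v')$, where
$$C(v,v'):=\sum_n\Delta_v(n)\overline{\Delta_{v'}(n)}.$$
By \eqref{Shiu}, we have $C(v,v)\ll(z/r)\log^4z$.

Now let $v\neq v'$. Put $I(d,d')=(\max(z,d^2,d'^2),2z]$ and $g=(d,d')$. Let $N(d,d')$
count the $n\in I(d,d')$ with $d\mid n+rv$ and $d'\mid n+rv'$. Multiplying out, we obtain
$$C(v,v')=\sum_{d,d'}\psi(d)\overline{\psi}(d')
\Bigl(N(d,d')-\frac{|I(d,d')|}{rdd'}\Bigr)+O(\sqrt z\log z).$$
If $g\nmid v-v'$, then $N(d,d')=0$. If $g\mid v-v'$, then
$$N(d,d')=\frac{g\,|I(d,d')|}{rdd'}+\theta(d,d'),\qquad|\theta(d,d')|\leq1.$$
We claim that the terms $\theta(d,d')$ contribute $O(z^{0.96})$ to $C(v,v')$.

The pairs with $\min(d,d')\leq z^{0.45}$ contribute $O(z^{0.95})$. For the remaining
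pairs, fix $d$ and a common divisor $g$ of $d$ and $v-v'$, so that $g<V$. Write
$d'=gd_1$ and $s=rd/g$. The conditions $(d,d')=g$ and $(d',r)=1$ become $(d_1,s)=1$, and
we have
$$L\mid s,\qquad z^{0.45}/V\leq s\leq2z^{0.52}.$$
Choose $c$ with $c\equiv a\pmod r$ and $c\equiv r(v'-v)\pmod d$. Then $c=gc_1$ for an
integer $c_1$, and $(c_1,s)\leq(c,rd)=(v-v',d)<V$. On setting $n+rv'=d'e$, we see that
$N(d,d')$ counts the integers $e\equiv c_1\bar d_1\pmod s$ in $(\xi_1,\xi_2]$, where
$$\xi_1=\frac{\max(z,d^2,d'^2)+rv'}{d'},\qquad\xi_2=\frac{2z+rv'}{d'}.$$
Therefore
$$\theta(d,d')=\saw\Bigl(\frac{\xi_1-c_1\bar d_1}s\Bigr)
-\saw\Bigl(\frac{\xi_2-c_1\bar d_1}s\Bigr).$$

Restrict $d_1$ to one class modulo $L$, so that $\psi(d')$ is constant. On the range
$z^{0.45}<d'<\sqrt{2z}$, each $\xi_i$ has total variation $O(z^{0.55})$. For $j\geq1$,
partial summation and \eqref{Weil} give
\begin{align*}
\sum_{d_1}\exp\Bigl(2\pi\mathrm{i}j\,\frac{\xi_i-c_1\bar d_1}s\Bigr)
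&\ll\Bigl(1+\frac{jz^{0.55}}s\Bigr)\Bigl(1+\frac{\sqrt z}s\Bigr)
s^{1/2+\varepsilon}(jV)^{1/2}\\
&\ll j^{3/2}V^2z^{0.375+\varepsilon}.
\end{align*}
By \eqref{ET} with $J=z^{0.05}$, the sum of $\theta(d,d')$ over $d_1$ is
$O(V^2z^{0.45+\varepsilon})$. Summing over the classes, over $g$ and over $d$ gives
$O(V^3z^{0.95+\varepsilon})$. This proves the claim.

We have shown that, for $v\neq v'$,
$$C(v,v')=\sum_{d,d'}\frac{\psi(d)\overline{\psi}(d')\,|I(d,d')|}{rdd'}
\bigl(g\,1_{g\mid v-v'}-1\bigr)+O(z^{0.96}).$$
The sum of $g1_{g\mid v-v'}-1$ over all pairs $v\neq v'$ is $O(Vg)$, and
$\sum_{d,d'}(d,d')/(dd')\ll\log^3z$. Hence
$$\frac1{V^2}\sum_{v,v'}C(v,v')\ll\frac{z\log^4z}{rV}+z^{0.96}.$$
The lemma follows because $rV\leq z^{0.021}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
Put $V=K^7$ and $U=K^{11}$. For each $c\in G$, the prime number theorem for progressions
provides a prime $\ell_c\equiv c\pmod L$ in $(K,2K]$.

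Given $x_0$, we attach a \emph{test progression} to each triple $(i,c,t_0)$ with
$0\leq i\leq k$, $c\in G$ and $t_0\in\mathcal T\cup\{0\}$. Write $\ell=\ell_c$, and let
$x$ be the least integer $x\geq x_0+iU$ such that
$$x\equiv0\pmod{\ell^2}\ \text{ if }t_0=0,\qquad
n_{t_0}(x)\equiv\ell\pmod{\ell^2}\ \text{ if }t_0\in\mathcal T.$$
The progression consists of the numbers $x+\ell^2v$ with $0\leq v<V$. Since
$tn_t(x)=t+Qx\equiv t-t_0\pmod\ell$ and $\ell>K$, the prime $\ell$ divides $n_t(x)$ only
for $t=t_0$. Let $A_{t,\chi}$ be the mean of $g_\chi(n_t(\cdot))$ over the progression,
and write $\mu=\mu_{\ell Q}$. We claim that $x_0$ can be chosen so that, for every test
progression and every $\chi$,
\begin{align}
A_{t,\chi}&=\mu(\chi;n_t(x))+O(K^{-2})&&(t\neq t_0),\label{A1}\\
A_{t_0,\chi}&=(1+\chi(\ell))\,\mu(\chi;n_{t_0}(x)/\ell)+O(K^{-2})&&(t_0\in\mathcal T).
\label{A2}
\end{align}

Pick $x_0$ uniformly among the integers in $(Y,3Y/2]$. Then $x$ lies in $(Y,2Y)$ and in a
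fixed class modulo $\ell^2$, and it takes each value with probability $O(\ell^2/Y)$. For
\eqref{A1}, apply Lemma \ref{variance} to $n=n_t(x)$, with $r=\ell^2Q/t$ and $z=YQ/t$. For
\eqref{A2}, note that $g_\chi(\ell n)=(1+\chi(\ell))g_\chi(n)$ when $\ell\nmid n$, and
apply the lemma to $n=n_{t_0}(x)/\ell$, with $r=\ell Q/t_0$ and $z=YQ/(\ell t_0)$. In both
cases
$$r\leq\exp(6H),\qquad z\geq\exp(300H),\qquad\log z\ll H,\qquad z/r=Y/\ell^2.$$
By Chebyshev's inequality, a given error exceeds $K^{-2}$ with probability
$O(K^4H^4/V)=O(H^4K^{-3})$. There are $O(K^2)$ errors in all, so a suitable $x_0$ exists.

Let $\mathcal U$ be the set of $u$ for which $x_0+u$ lies in a test progression. These
numbers lie in $[0,(k+1)U]$. By \eqref{A1} and \eqref{A2}, the mean $A_{t,\chi_0}$ of
$\tau(n_t(\cdot))$ is $O(H)$. Each of its $V$ terms is therefore $O(VH)$, which proves (i).

\smallskip
We turn to (ii). By \eqref{tauc},
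$$S(u)=\sum_{t,\chi}\rho_{t,\chi}(u)\,g_\chi(n_t(x_0+u)),\qquad
\rho_{t,\chi}:=\frac1{|G|}\sum_{c\in G_0}\bigl(\operatorname{Re}\chi(c)\bigr)R_{t,c}.$$
Here $\rho_{t,\chi}=\rho_{t,\overline\chi}$ and $\sum_\chi\rho_{t,\chi}=R_{t,1}$. Let
$\Omega$ be the largest of the numbers $|\rho_{t,\chi}(iU)|$ with $0\leq i\leq k$, and fix
$t_0$ and $i$ at which it is attained. By Lagrange interpolation, every polynomial
$y\mapsto\rho_{t,\chi}(Uy)$ has coefficients $O(\Omega)$. Consequently every coefficient
of every $R_{t,1}$ is $O(\Omega)$, and
$$\rho_{t,\chi}(u)=\rho_{t,\chi}(iU)+O(\Omega K^{-2})\qquad\text{for }|u-iU|\leq4K^9.$$

For $c\in G$, we compare the test progressions $(i,c,t_0)$ and $(i,c,0)$. Denote their
first terms by $x'$ and $x''$, and their means by $A'_{t,\chi}$ and $A''_{t,\chi}$. The
difference between the corresponding two means of $S$ is
\begin{equation}\label{diff}
\sum_{t,\chi}\rho_{t,\chi}(iU)\bigl(A'_{t,\chi}-A''_{t,\chi}\bigr)+O(\Omega H/K).
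\end{equation}
At most one square lies between $n_t(x')$ and $n_t(x'')$, and both numbers are $1$ modulo
$L$. Hence \eqref{A1} gives $A'_{t,\chi}-A''_{t,\chi}\ll K^{-2}$ for $t\neq t_0$, and these
terms are absorbed by the error in \eqref{diff}.

For $t=t_0$ we use \eqref{A1}, \eqref{A2} and \eqref{harmonic}. Dropping the condition
$\ell\nmid d$ in $\mu$ costs $O(H/K)$. If $\chi\neq\chi_0$, we find
\begin{align*}
A'_{t_0,\chi}-A''_{t_0,\chi}
&=(1+\chi(c))\bigl(\lambda_\chi+\overline\chi(c)\lambda_{\overline\chi}\bigr)
-\lambda_\chi-\lambda_{\overline\chi}+O(H/K)\\
&=\chi(c)\lambda_\chi+\overline\chi(c)\lambda_{\overline\chi}+O(H/K).
\end{align*}
For the principal character the difference is
$$a_c:=A'_{t_0,\chi_0}-A''_{t_0,\chi_0}
=\delta\log\frac{n_{t_0}(x')^2}{\ell^2\,n_{t_0}(x'')}+2\kappa+O(H/K)\geq1,$$
because the logarithm is $\gg H$. Write $\rho_\chi=\rho_{t_0,\chi}(iU)$ and
$E=\max_{u\in\mathcal U}|S(u)|+\Omega H/K$. We have proved that
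$$\rho_{\chi_0}a_c+2\sum_{\chi\neq\chi_0}\rho_\chi\lambda_\chi\chi(c)\ll E
\qquad\text{for every }c\in G.$$
Sum this over $c$. As the $a_c$ are positive, we obtain $\rho_{\chi_0}a_c\ll E$ for each
$c$. Orthogonality of characters then gives $\rho_\chi\lambda_\chi\ll E$ for each
$\chi\neq\chi_0$. Thus $\Omega\ll E\log H$. Since $(H\log H)/K\to0$, it follows that
$\Omega\ll(\log H)\max_{u\in\mathcal U}|S(u)|$, as required.
\end{proof}

\section{An irrationality theorem}

Let $\mathcal A(k,L)$ be the space of all functions
\begin{equation}\label{f}
f(n)=\sum_{j=0}^kn^jf_j(n),\qquad f_j(n)=\sum_{de=n}\varphi_j(d,e),
\end{equation}
where each $\varphi_j:\Z^2\to\Q$ has period $L$ in both variables.

\begin{theorem}\label{main}
Let $M\geq1$ and $b$ be integers with $\log|b|\geq1500(k+1)^2LM$. If
$f\in\mathcal A(k,L)$ is not identically zero, then
$$\sum_{n\geq1}\frac{f(n)}{b^{\lceil n/M\rceil}}$$
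is irrational.
\end{theorem}

Two lemmas come first. One constructs a set $\mathcal M$ for which the $H|\mathcal M|$
products $mh$, with $m\in\mathcal M$ and $h\leq H$, take few distinct values.

\begin{lemma}\label{smooth}
Let $H$ be sufficiently large, and let $p$ be a prime with $H^{3/4}\leq p\leq H$. There is
a nonempty finite set $\mathcal M$ of positive integers, none divisible by $p$, such that
$$\mathcal T:=\{mh:\ m\in\mathcal M,\ 1\leq h\leq H\}$$
lies in $[1,K]$, satisfies $|\mathcal T|\leq2\sqrt H\,|\mathcal M|$, and has an adapted
integer $Q$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of positive integers whose prime factors are at most $H$ and
different from $p$. Let $\Psi(y)$ count its elements up to $y$. We use Rankin's bound with
$\sigma=\frac12-\frac1{\log H}$:
$$\Psi(y)\leq y^\sigma Z,\qquad Z:=\prod_{\ell\leq H}(1-\ell^{-\sigma})^{-1},$$
where $\ell$ runs over primes. Since $\ell^{-\sigma}\leq\exp(1)\ell^{-1/2}$ and
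$\sum_{\ell\leq H}\ell^{-1/2}\sim2\sqrt H/\log H$, we have $\log Z\leq5.5\sqrt H/\log H$.

The ratio $\Psi(y)/\sqrt y$ tends to $0$, so it attains its maximum at some $y=X\geq1$.
This means that
\begin{equation}\label{maximal}
\Psi(yX)\leq\sqrt y\,\Psi(X)\qquad\text{for all }y>0.
\end{equation}
The maximum is at least $\Psi(1)=1$. Hence $\sqrt X\leq X^\sigma Z$, which gives
$\log X\leq5.5\sqrt H$ and $XH\leq K$.

Let $\mathcal M$ consist of the elements of $\mathcal S\cap[1,X]$ that are divisible by no
prime power greater than $H^2$. By \eqref{maximal}, each prime $\ell\leq H$ excludes at
most $\Psi(X/H^2)\leq\Psi(X)/H$ elements. Since $\pi(H)\leq H/3$, we get
$|\mathcal M|\geq\frac23\Psi(X)$. Again by \eqref{maximal}, the number of
$t\in\mathcal T$ prime to $p$ is at most
$$\Psi(HX)\leq\sqrt H\,\Psi(X)\leq\tfrac32\sqrt H\,|\mathcal M|.$$
The number of $t\in\mathcal T$ divisible by $p$ is at most
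$(H/p)|\mathcal M|\leq H^{1/4}|\mathcal M|$. This proves the bound on $|\mathcal T|$.

Finally, let $Q$ be $\Lambda^2$ times the product, over the primes $\ell\leq H$, of the
largest power of $\ell$ not exceeding $H^2$. Then $t\Lambda\mid Q$ for all
$t\in\mathcal T$, and $Q\leq H^{4\pi(H)}\leq\exp(5H)$.
\end{proof}

The other lemma replaces multiplicativity.

\begin{lemma}\label{factor}
Suppose that the $\varphi_j$ in \eqref{f} take integer values. For $h\geq1$ and
$c\in G_0$ there are polynomials $W_{h,c}\in\Z[y]$ of degree at most $k$, with
$W_{h,1}(y)=\sum_j(hy)^jf_j(h)$, such that
$$f(hn)=\sum_{c\in G_0}W_{h,c}(n)\,\tau_c(n)$$
whenever $(n,h)=1$ and $n\equiv1\pmod L$.
\end{lemma}

\begin{proof}
Every factorization of $hn$ comes from a unique pair of factorizations of $h$ and of $n$.
Therefore
$$f(hn)=\sum_{c\in G}\tau_c(n)\sum_{j=0}^k(hn)^j\sum_{de=h}\varphi_j(cd,c^{-1}e).$$
It remains to combine the terms for $c$ and $c^{-1}$ when these classes are distinct.
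\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Implied constants may now depend on $f$, $b$ and $M$ as well. Put
$$\nu(h)=\lceil h/M\rceil,\qquad\beta=\frac{\log|b|}M\geq1500(k+1)^2L,$$
so that $|b|^{-\nu(h)}\asymp\exp(-\beta h)$. Suppose that the sum is rational. After
multiplying $f$ by a positive integer, we may assume that the sum is an integer and that
the $\varphi_j$ take integer values. Multiplying the sum by $b^{N/M}$ shows that
\begin{equation}\label{tail}
\Theta(N):=\sum_{h\geq1}f(N+h)\,b^{-\nu(h)}\in\Z
\end{equation}
for every positive multiple $N$ of $M$.

Let $h_0$ be the least positive integer such that $f_j(h_0)\neq0$ for some $j$. Let
$p\equiv1\pmod L$ be a large prime, and set $H=2h_0p$. For $1\leq g\leq2h_0$, Lemma
\ref{factor} gives $f(gp)=2\sum_j(gp)^jf_j(g)$. Hence
\begin{equation}\label{fgp}
f(gp)=0\ \text{ for }g<h_0,\qquad|f(h_0p)|\geq1,\qquad f(gp)\ll H^k.
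\end{equation}
Take $\mathcal M$, $\mathcal T$ and $Q$ from Lemma \ref{smooth}, and then $x_0$ and
$\mathcal U$ from Theorem \ref{indep}.

\smallskip
\noindent
\emph{Combining the tails.}
For $m\in\mathcal M$ and $1\leq h\leq H$ we have
$$\frac{Qx}m+h=h\,n_{mh}(x).$$
Given integers $w_m$ $(m\in\mathcal M)$, put $\|w\|=\max|w_m|$ and
$$P_{t,c}(x):=\sum_{\substack{m\in\mathcal M,\ h\leq H\\ mh=t}}
w_m\,b^{-\nu(h)}\,W_{h,c}(n_t(x)).$$
These are polynomials in $x$ of degree at most $k$. Let $x\leq2Y$ be a positive integer.
Then $Qx/m$ is a multiple of $\Lambda$, and so of $M$. We apply Lemma \ref{factor} to the
terms $h\leq H$ of \eqref{tail}, and the bound $f(n)\ll n^{k+1}$ to the rest. This gives
\begin{equation}\label{combined}
\sum_{m\in\mathcal M}w_m\,\Theta\Bigl(\frac{Qx}m\Bigr)
=\sum_{t\in\mathcal T}\sum_{c\in G_0}P_{t,c}(x)\,\tau_c(n_t(x))+O(\eta),
\end{equation}
where $\eta:=\|w\|\,K\,(QY)^{k+1}\exp(-\beta H)$. The left-hand side is an integer.

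\smallskip
\noindent
\emph{Choosing the weights.}
The coefficients of the polynomials $u\mapsto P_{t,c}(x_0+u)$ are linear forms in $w$, and
there are at most $2(k+1)L\sqrt H|\mathcal M|$ of them. Divide $[0,1)$ into $K^{11(k+1)}$
equal intervals, and record which interval contains the fractional part of each form. The
number of possible records is at most
$$K^{22(k+1)^2L\sqrt H|\mathcal M|}\leq\exp\bigl(133(k+1)^2LH|\mathcal M|\bigr).$$
Let $B=\exp(140(k+1)^2LH)$. At least $B^{|\mathcal M|}$ integer vectors have all their
entries in $[0,B]$, so two of them share a record. Their difference is a vector $w$ with
$1\leq\|w\|\leq B$ such that
\begin{equation}\label{reduce}
P_{t,c}(x_0+u)-R_{t,c}(u)\in\Z[u],
\end{equation}
where each $R_{t,c}$ has degree at most $k$ and coefficients at most $K^{-11(k+1)}$ in
absolute value.

Form $S(u)$ from these $R_{t,c}$ as in Theorem \ref{indep}, and let $u\in\mathcal U$. By
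part (i) of that theorem,
$$S(u)\ll K\cdot K^{-11(k+1)}\cdot K^{11k}\cdot K^8=K^{-2}.$$
Thus $|S(u)|$ is the distance from $S(u)$ to the nearest integer. By \eqref{combined} and
\eqref{reduce}, this distance is $O(\eta)$. Part (ii) now shows that every coefficient of
every $R_{t,1}$ is $O(\eta\log H)$. In particular,
\begin{equation}\label{upper}
R_{t,1}(-x_0)\ll Y^k\eta\log H\qquad(t\in\mathcal T).
\end{equation}

\smallskip
\noindent
\emph{A term that does not cancel.}
Choose $m_1\in\mathcal M$ with $|w_{m_1}|=\|w\|$, and let $t=m_1h_0p$. No element of
$\mathcal M$ is divisible by $p$. Hence every representation $t=mh$ with $m\in\mathcal M$
and $h\leq H$ has $h=gp$ for some $g\leq2h_0$. Since $n_t(0)=1$ and $W_{h,1}(1)=f(h)$, it
follows from \eqref{fgp} that
$$P_{t,1}(0)=w_{m_1}f(h_0p)\,b^{-\nu(h_0p)}
+O\bigl(\|w\|H^k\exp(-\beta(h_0+1)p)\bigr).$$
As $h_0p=H/2$, we obtain
$$\|w\|\exp(-\beta H/2)\ll|P_{t,1}(0)|\ll BH^k\exp(-\beta H/2).$$
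The right-hand side tends to $0$, so $|P_{t,1}(0)|<\frac12$. Setting $u=-x_0$ in
\eqref{reduce} shows that $R_{t,1}(-x_0)$ and $P_{t,1}(0)$ differ by an integer. Therefore
$$|R_{t,1}(-x_0)|\geq|P_{t,1}(0)|\gg\|w\|\exp(-\beta H/2).$$
Comparing this with \eqref{upper} and cancelling $\|w\|$, we arrive at
$$\exp(\beta H/2)\ll K(\log H)\,Y^k(QY)^{k+1}\ll\exp\bigl(610(k+1)H\bigr).$$
Since $\beta/2\geq750(k+1)$, this is false when $p$ is large enough.
\end{proof}

\section{Linear independence and related results}

We can now prove the result announced in the introduction.

\begin{theorem}\label{lift}
Let $F_1,\dots,F_m\in\mathcal W$, and suppose that $1,F_1,\dots,F_m$ are linearly
independent over $\Q(q)$. Then $1,F_1(1/b),\dots,F_m(1/b)$ are linearly independent over
$\Q$ for all but finitely many integers $b$.
\end{theorem}

\begin{proof}
Consider the finite-dimensional $\Q$-vector space
$$\mathcal V(k,M):=\Bigl\{\sum_{n\geq1}f(n)q^{\lceil n/M\rceil}:\ f\in\mathcal A(k,M)\Bigr\}.$$
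The function $\lceil n/M\rceil-n/M$ has period $M$. Hence $q\frac d{dq}$ maps
$\mathcal V(k,M)$ into $\mathcal V(k+1,M)$.

The series \eqref{basic} equals $\sum_{n\geq1,\,j\geq0}q^{an+j(cn+s)}$. With $d=cn+s$ and
$e=cj+a$, the exponent is
$$\frac{de-as}c=\Bigl\lceil\frac{de}c\Bigr\rceil-\Bigl\lceil\frac{as}c\Bigr\rceil.$$
Extending the sum to all positive $d\equiv s$ and $e\equiv a\pmod c$ adds finitely many
geometric series. If $c\mid M$, we then replace $d$ by the variable $dM/c$. This shows that
\eqref{basic} lies in the $\Q(q)$-span of $1$ and $\mathcal V(0,M)$.

It follows that, for suitable $k$ and $M$, we can write
$$F_i=r_{i0}(q)+\sum_{j=1}^Jr_{ij}(q)\,\Phi_j(q),\qquad r_{ij}\in\Q(q),$$
where $\Phi_1,\dots,\Phi_J$ is a basis of $\mathcal V(k,M)$. By hypothesis, the matrix
$(r_{ij})_{i,j\geq1}$ has rank $m$. For all but finitely many $b$, every $r_{ij}$ is
defined at $1/b$ and the matrix still has rank $m$ there. If moreover
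$\log|b|\geq1500(k+1)^2M^2$, then $1,\Phi_1(1/b),\dots,\Phi_J(1/b)$ are linearly
independent over $\Q$ by Theorem \ref{main}. The conclusion follows.
\end{proof}

For Lambert's own series we obtain the following.

\begin{corollary}\label{lambert}
Let $b$ be an integer with $\log|b|\geq1500(k+1)^2$. Then the numbers \eqref{example} are
linearly independent over $\Q$, and so are
$$1,\ F(1/b),\ F'(1/b),\ \dots,\ F^{(k)}(1/b).$$
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $L=M=1$ to $f(n)=P(n)\tau(n)$, where $P$ is any nonzero
rational polynomial of degree at most $k$. The two lists span the same space over $\Q$.
\end{proof}

Next, write $(q;q)_n=(1-q)\cdots(1-q^n)$ and consider the sums of Rogers-Ramanujan type
\begin{align*}
T_3(q)&:=\sum_{n\geq1}\frac{q^{n^2}(q;q)_n(q;q)_{n-1}}{(q;q)_{2n}},\\
T_5(q)&:=\sum_{n\geq1}\frac{(-1)^{n-1}q^{\binom{n+1}2}(q;q)_n(q;q)_{n-1}}{(q;q)_{2n}}.
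\end{align*}
For $r=3$ and $r=5$ one has $T_r(q)=\sum_{n\geq1}(\frac nr)q^n/(1-q^n)$. The first
identity is due to Andrews and is recalled in \cite[Section 1]{AAB}. The second is
\cite[Theorem 4.1]{AAB}.

\begin{corollary}
Let $b$ be an integer with $\log|b|\geq22500(k+1)^2$. Then the $3k+4$ numbers
$$1,\quad F^{(j)}(1/b),\quad T_3^{(j)}(1/b),\quad T_5^{(j)}(1/b)\qquad(0\leq j\leq k)$$
are linearly independent over $\Q$.
\end{corollary}

\begin{proof}
We use Theorem \ref{main} with $L=15$ and $M=1$. It suffices to check that if
$$P_1(n)\tau(n)+P_3(n)\sum_{d\mid n}\Bigl(\frac d3\Bigr)
+P_5(n)\sum_{d\mid n}\Bigl(\frac d5\Bigr)$$
vanishes for all $n$, then the polynomials $P_1,P_3,P_5$ are zero. At primes congruent to
$2$, $7$ and $11$ modulo $15$, this expression equals $2P_1$, $2P_1+2P_3$ and $2P_1+2P_5$,
respectively. Each of these classes contains infinitely many primes.
\end{proof}

\begin{remark}
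The argument has two limitations. First, the tails must begin at numbers of size
$\exp(cH)$, because the starting points are divisible by every $h\leq H$. Terms beyond
the $H$th are then negligible only if $\log|b|$ is large compared with $k$. Second, the
pigeonhole step uses the fact that the values $\tau_c(n_t(x))$ are only of size
$\exp(O(\sqrt H))$. For $\sigma_k(n)=\sum_{d\mid n}d^k$ with $k\geq1$, or for Euler's
function, the corresponding values have size $\exp(cH)$. So we prove nothing about the odd
$q$-zeta values $\sum\sigma_{2j}(n)q^n$ with $j\geq1$, or about Erd\H{o}s's question
\cite{E} on $\sum\phi(n)b^{-n}$.
\end{remark}

We expect that neither restriction is necessary, and we record this in two conjectures.

\begin{conjecture}
Corollary \ref{lambert} holds for every $k\geq0$ and every integer $b$ with $|b|\geq2$.
\end{conjecture}

\begin{conjecture}
Theorem \ref{lift} remains true if the denominators in \eqref{basic} may be raised to
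arbitrary positive integer powers.
\end{conjecture}

\end{document}
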